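\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathrm F}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Top}{\operatorname{Top}}
\newcommand{\dil}{\operatorname{dil}}
\newcommand{\TT}{\mathsf{TT}}
\newcommand{\ttr}{\mathtt r}
\newcommand{\ttm}{\mathtt m}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cX}{\mathcal X}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\eps}{\varepsilon}

\title{Gap-free and Adaptive Bounds for Covariance Estimation\\ with Tensor-Train Structure}
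\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Frobenius-norm estimation of a covariance matrix that is close to a sum of three-factor Kronecker products in the tensor train (TT) format. The known dimension-free guarantee, due to Patarusau, Puchkin, Rakhuba and Noskov, needs the TT-ranks, two spectral gap conditions, and $n\gtrsim\ttr^4$ observations when the effective dimensions are of order $\ttr$. Under the same distributional assumption, we construct a polynomial time estimator whose only parameter is the confidence level. For bounded ranks and fixed confidence it needs only $n\gtrsim\log\log\ttr$ observations. It satisfies an oracle inequality with leading constant $1+\eps$ and no gap condition. It attains the parametric rate as soon as the singular values of one unfolding exceed $\ttr^{3/2}$ noise units, instead of $\ttr^2$. We show that the parametric term is minimax optimal. The one additional term, paid for weaker signals, is unavoidable for low-degree polynomial estimators and, under the tensor PCA conjecture, for polynomial time estimators.
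\end{abstract}

\section{Introduction}

Let $X,X_1,\dots,X_n$ be independent copies of a centered random vector in $\R^d$ with covariance $\Sigma\neq0$. The sample covariance is inaccurate when $d$ is large, and for multiway data a common remedy is to impose a Kronecker structure on $\Sigma$. Werner, Jansson and Stoica \cite{WJS} studied the model $\Sigma=\Phi\otimes\Psi$, and Tsiligkaridis and Hero \cite{TH} studied sums of such products. In both cases a permutation of the entries turns $\Sigma$ into a low-rank matrix. Puchkin and Rakhuba \cite{PR} obtained dimension-free bounds for the second model. For Gaussian data with a single Kronecker product as covariance, maximum likelihood is known to work with very few observations \cite{FORW,HC}.

This paper concerns the three-way model introduced by Patarusau, Puchkin, Rakhuba and Noskov \cite{PPRN}. Let $d=pqr$, and let $\TT(J,K)$ be the set of matrices
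\[
S=\sum_{j=1}^J\sum_{k=1}^K U_j\otimes W_{jk}\otimes V_k,\qquad U_j\in\R^{p\times p},\quad W_{jk}\in\R^{q\times q},\quad V_k\in\R^{r\times r}.
\]
After rearrangement, such a matrix is a third-order tensor whose unfoldings $\cR_1(S)$ and $\cR_3(S)$ have ranks at most $J$ and $K$. The accuracy of estimation is governed by the effective dimensions $\ttr_1,\ttr_2,\ttr_3$ defined below and by
\[
\kappa=\frac{\omega\|\Sigma\|}{\sqrt n},\qquad N=J\ttr_1^2+JK\ttr_2^2+K\ttr_3^2,
\]
where $\omega$ is a concentration constant. The main theorem of \cite{PPRN} bounds the error of an orthogonal iteration algorithm by a bias term, a variance term of order $\kappa\sqrt{N+\log(48/\delta)}$, and two remainders. The algorithm must be given $J$ and $K$. For fixed confidence and no misspecification, the theorem requires
\begin{equation}\label{eq:old}
\sigma_J(\cR_1(\Sigma))\gtrsim\kappa(\ttr_1+\ttr_2\ttr_3),\quad
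\sigma_K(\cR_3(\Sigma))\gtrsim\kappa\big(\sqrt J(\ttr_1+\ttr_2)+\ttr_3\big),\quad
n\gtrsim N+\ttr_2^2\ttr_3^2.
\end{equation}
Its authors identify the product $\ttr_2\ttr_3$ in \eqref{eq:old} as the main weakness. They expect that removing it takes debiasing under further distributional assumptions, and they leave this open. Their rule for choosing the ranks also rests on a concentration property that they leave open.

Better thresholds are known for tensors observed in i.i.d.\ noise. Zhang and Xia \cite{ZX} reach the minimax rate in polynomial time for singular values above $D^{3/4}$ noise units, where $D$ is the side of the tensor, and give evidence that this cannot be improved. Kumar et al.\ \cite{Kumar} allow misspecification, with a gap condition in every mode. These results involve the ambient dimensions and do not cover the dependent noise of a sample covariance.

\paragraph{Contribution.} With no new assumption on the distribution, we obtain the following.
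\begin{itemize}
\item The condition on the sample size becomes $n\gtrsim\log(e/\delta)+\log\log N$.
\item No gap condition is needed. For $\Sigma\in\TT(J,K)$ and moderate confidence levels, the squared error is at most a constant times $\kappa^2\big(N+\min\{J,K\}\,\ttr_1\ttr_2\ttr_3\big)$.
\item The second summand disappears if $\sigma_J(\cR_1(\Sigma))$ \emph{or} $\sigma_K(\cR_3(\Sigma))$ exceeds a constant times $\kappa\sqrt{\ttr_1\ttr_2\ttr_3}$. This is the dimension-free form of the threshold of \cite{ZX}.
\item The estimator uses none of $J,K,\omega,\|\Sigma\|,\ttr_i$. Misspecification costs $1+\eps$ times the approximation error, and there are no remainder terms.
\item We prove a statistical lower bound for the first summand and computational lower bounds for the second.
\end{itemize}
The main tool is a \emph{sieve}, which shrinks a singular subspace in $O(\log\log N)$ rounds, each on fresh data. The schedule is inspired by median elimination for bandits \cite{EMM}. We debias a Gram matrix by multiplying two independent estimates, a variant of the diagonal deletion used in tensor completion \cite{XYZ,CLPC}.

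\paragraph{Paper structure.} Section~\ref{sec:main} describes the estimator and its guarantee. Section~\ref{sec:lower} contains the lower bounds. The proofs are in the appendices.

\paragraph{Notation.} We write $\|\cdot\|$ and $\|\cdot\|_\F$ for the operator and Frobenius norms, $|\cdot|$ for the Euclidean norm, and $\sigma_j$ for the $j$th largest singular value. Projectors are orthogonal, and $P^\perp=I-P$. The letters $C,c$ denote positive absolute constants that may change from line to line.

The linear isometry $\cR:\R^{d\times d}\to\R^{p^2}\otimes\R^{q^2}\otimes\R^{r^2}$ maps $U\otimes W\otimes V$ to $\operatorname{vec}U\otimes\operatorname{vec}W\otimes\operatorname{vec}V$. The mode-$i$ unfolding and product are $\ttm_i$ and $\times_i$, and $\cR_i=\ttm_i\circ\cR$. For $\mathcal I\subseteq\{1,2,3\}$, let $\Tr_{\mathcal I}$ be the partial trace over the corresponding factors of $\R^p\otimes\R^q\otimes\R^r$. As in \cite{PPRN}, put
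\begin{gather*}
\ttr_1=\max\Big\{\frac{\|\Tr_1\Sigma\|}{\|\Sigma\|},\frac{\|\Tr_{1,2}\Sigma\|}{\|\Tr_2\Sigma\|}\Big\},\qquad
\ttr_2=\max\Big\{\frac{\|\Tr_2\Sigma\|}{\|\Sigma\|},\frac{\|\Tr_{2,3}\Sigma\|}{\|\Tr_3\Sigma\|}\Big\},\\
\ttr_3=\max\Big\{\frac{\|\Tr_3\Sigma\|}{\|\Sigma\|},\frac{\|\Tr_{1,3}\Sigma\|}{\|\Tr_1\Sigma\|},\frac{\Tr\Sigma}{\|\Tr_{1,2}\Sigma\|}\Big\}.
\end{gather*}
We use only that $\ttr_1\le p$, $\ttr_2\le q$, $\ttr_3\le r$, and
\begin{equation}\label{eq:partial}
\|\Tr_{\mathcal I}\Sigma\|\le\|\Sigma\|\prod_{i\in\mathcal I}\ttr_i\qquad\text{for all }\mathcal I.
\end{equation}
In particular $\ttr_1\ttr_2\ttr_3\ge1$, so the AM--GM inequality gives $N\ge3(JK)^{2/3}$.

\section{Main results}\label{sec:main}

Fix $\delta\in(0,1)$ and put $\ell=\log(e/\delta)$. Let $L=\lfloor n/12\rfloor$ and $n_s=\lceil2^{-s}n/12\rceil$. Since $\sum_{s\le L}n_s\le n/6$, the sample contains disjoint blocks indexed by $1\le i\le6$ and $1\le s\le L$, where block $(i,s)$ has size $n_s$. Let $\cY_{i,s}$ be the average of $\cR(X_jX_j^\top)$ over block $(i,s)$.

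A triple $\pi=(\rho,f,m)$ defines a \emph{schedule} of dimensions:
\[
\rho_s=\rho\,2^{1-(3/2)^s},\qquad T=\min\{s\ge1:\rho_s<f\},\qquad m_s=\lceil\rho_s\rceil\ \ (s<T),\qquad m_T=m.
\]
Let $\Top_m(Y)$ be the projector onto the $m$ leading left singular vectors of $Y$, omitting those with singular value zero. We use two procedures. Both start from $P_0=I$, $Q_0=I$, run for $s=1,\dots,T$, and return $P_T$.
\begin{itemize}
\item The \emph{Gram sieve} takes matrices $Y_s,Y_s'$ and sets $P_s=\Top_{m_s}(P_{s-1}Y_sY_s'^\top P_{s-1})$.
\item The \emph{plain sieve} takes matrices $Y_s$ and sets $M_s=P_{s-1}Y_sQ_{s-1}$, $P_s=\Top_{m_s}(M_s)$, $Q_s=\Top_{m_s}(M_s^\top)$.
\end{itemize}

\paragraph{Algorithm.} Three triples $\pi_1,\pi_2,\pi_3$ whose schedules have at most $L$ rounds define a \emph{candidate} as follows.
\begin{enumerate}
\item Let $P$ be the output of the Gram sieve with $\pi_1$ on $\ttm_1(\cY_{1,s})$, $\ttm_1(\cY_{2,s})$.
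\item Let $Q$ be the output of the plain sieve with $\pi_2$ on $\ttm_3(\cY_{3,s}\times_1P)$.
\item Let $P'$ be the output of the plain sieve with $\pi_3$ on $\ttm_1(\cY_{4,s}\times_3Q)$.
\item The candidate is $\cY_{5,1}\times_1P'\times_3Q$.
\end{enumerate}
Exchanging modes 1 and 3 gives a mirrored candidate. Let $\mathfrak C_g$ consist of the candidates of both kinds whose nine parameters are powers of two between $1$ and $\min\{2^{2^g\ell},(dn)^6\}$. Put $\widehat\cT_{L+1}=0$. For $g=L,\dots,1$, let $\widehat\cT_g$ be the element of $\mathfrak C_g\cup\{\widehat\cT_{g+1}\}$ nearest to $\cY_{6,g}$ in the Frobenius norm. The estimator is $\widetilde\Sigma=\cR^{-1}(\widehat\cT_1)$.

\medskip
There are $O(\log^9(dn))$ candidates, each requiring $O(\log\log(dn))$ singular value decompositions, so the running time is polynomial. Projecting $\widetilde\Sigma$ onto the positive semidefinite cone can only reduce its error.

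\begin{assumption}\label{as}
There is $\omega\ge1/2$ such that
\[
\log\E\exp\langle XX^\top-\Sigma,M\rangle\le\omega^2\|\Sigma^{1/2}M\Sigma^{1/2}\|_\F^2
\]
for every $M\in\R^{d\times d}$ for which the right-hand side is at most $1$.
\end{assumption}

This is the assumption of \cite{PPRN}, written without $\Sigma^{-1/2}$. Gaussian vectors satisfy it with $\omega=4$, and \cite{PNS} gives other examples. The normalization $\omega\ge1/2$ is automatic when $k=\rank\Sigma\ge2$. Indeed, for the whitened vector $\xi\in\R^k$, the assumption gives $\operatorname{Var}(\xi_i\xi_j)\le2\omega^2$, and these variances sum to $\E|\xi|^4-k\ge k^2-k$.

Define the thresholds
\[
\tau_1^2=\kappa^2\Big(\ttr_2\ttr_3\sqrt{\ttr_1^2+\ell}+\ell\Big),\qquad
\tau_3^2=\kappa^2\Big(\ttr_1\ttr_2\sqrt{\ttr_3^2+\ell}+\ell\Big).
\]

\begin{theorem}\label{th:main}
For each $\eps\in(0,1]$ there is a constant $C_\eps$, depending only on $\eps$, with the following property. Suppose that Assumption~\ref{as} holds. Let $J\le p^2$, $K\le r^2$, $S\in\TT(J,K)$, and $n\ge C_\eps(\ell+\log\log N)$. Then, with probability at least $1-\delta$,
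\[
\|\widetilde\Sigma-\Sigma\|_\F\le(1+\eps)\Big(\|\Sigma-S\|_\F+\min\{\mathfrak h_1,\mathfrak h_3\}\Big)+C_\eps\,\kappa\sqrt{N+\ell},
\]
where $\mathfrak h_i^2$ is the sum of the squares of those singular values of $\cR_i(S)$ that do not exceed $C_\eps\tau_i$.
\end{theorem}

The estimator does not depend on $\eps,J,K,S$, so the bound may be optimized over them. Taking $\eps=1$ and $S=\Sigma$, and noting that $\mathfrak h_1^2\le CJ\tau_1^2$ and $\mathfrak h_3^2\le CK\tau_3^2$, we get the following.

\begin{corollary}\label{cor}
Suppose that Assumption~\ref{as} holds, $\Sigma\in\TT(J,K)$ with $J\le p^2$, $K\le r^2$, and $n\ge C(\ell+\log\log N)$. Then, with probability at least $1-\delta$,
\[
\|\widetilde\Sigma-\Sigma\|_\F^2\le C\kappa^2(N+\ell)+C\min\{J\tau_1^2,K\tau_3^2\}.
\]
The last term can be dropped if $\sigma_J(\cR_1(\Sigma))\ge C\tau_1$ or $\sigma_K(\cR_3(\Sigma))\ge C\tau_3$. If $\ell\le\min\{\ttr_1^2,\ttr_3^2\}$, the whole bound is at most $C\kappa^2\big(N+\min\{J,K\}\,\ttr_1\ttr_2\ttr_3\big)$.
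\end{corollary}

We compare this with \cite{PPRN}. Let $S$ be the best approximation of $\Sigma$ in $\TT(J,K)$. We have $\tau_1^2\le2\kappa^2(\ttr_1^2+\ttr_2^2\ttr_3^2+\ell)$. Hence, up to the values of the constants, the first gap condition of \cite{PPRN} gives $\mathfrak h_1=0$ by Weyl's inequality, and their sample size condition implies ours. Their second gap condition and both remainders are not needed. Their bias term
\[
\|\Sigma-S\|_\F+5\sqrt J\,\|\cR_1(\Sigma-S)\|+5\sqrt K\,\|\cR_3(\Sigma-S)\|
\]
is replaced by $(1+\eps)\|\Sigma-S\|_\F$. For bounded ranks, fixed $\delta$ and $\ttr_i\asymp\ttr$, the required signal falls from $\kappa\ttr^2$ to $\kappa\ttr^{3/2}$, and the required sample size falls from $\ttr^4$ to $\log\log\ttr$.

We do not know whether the condition $n\gtrsim\log\log N$ is necessary. Our constants are large, and we make no claim about practical performance.

\section{Lower bounds}\label{sec:lower}

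One would like to remove the last term in Corollary~\ref{cor} altogether. We now show that, for efficient estimators, this would contradict standard hardness conjectures.

Let $p,q,r\ge2$ be powers of two. Write $\bar p=p(p+1)/2$, and define $\bar q,\bar r$ likewise. Suppose that $J\le\min\{\bar p,K\bar q\}$ and $K\le\min\{\bar r,J\bar q\}$. Let the data be Gaussian with covariance in
\[
\cG=\{\Sigma\in\TT(J,K):I/2\preceq\Sigma\preceq3I\},
\]
and put $N_0=Jp^2+JKq^2+Kr^2$ and $m=\min\{J,K\}-1$. On $\cG$, the effective dimensions are of order $p,q,r$.

Take $\delta=0.01$ and $n\ge C\log\log d$. On $\cG$ we have $\tau_i^2\le Cd/n$, while $\sigma_1(\cR_i(\Sigma))\ge\Tr\Sigma/\sqrt d\ge\sqrt d/2$. So the top singular value does not contribute to $\mathfrak h_i$, and Theorem~\ref{th:main} gives
\begin{equation}\label{eq:upper}
\|\widetilde\Sigma-\Sigma\|_\F^2\le C\,\frac{N_0+md}{n}\qquad\text{with probability at least }0.99.
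\end{equation}
The trivial estimator $I$ has squared error at most $4d$.

\emph{Tensor PCA at level $\lambda$} is the problem of testing $\cY=\mathcal W$ against $\cY=\sqrt2\lambda\,x\otimes y\otimes z+\mathcal W$ in $\R^{p^2/4}\otimes\R^{q^2/4}\otimes\R^{r^2/4}$. Here $\mathcal W$ is standard Gaussian and $x,y,z$ are independent uniform unit vectors. For $p=q=r$ and any fixed $\gamma>0$, it is conjectured that no polynomial time test succeeds at $\lambda^2=d^{1-\gamma}$; see \cite{HSS,ZX,KWB,BB} for evidence.

\begin{theorem}\label{th:lower}
In the setting above, the following hold.
\begin{enumerate}
\item[(a)] For every $n\ge1$ and every estimator $\widehat\Sigma$, there is $\Sigma\in\cG$ such that, with probability at least $1/4$,
\[
\|\widehat\Sigma-\Sigma\|_\F^2\ge c\min\Big\{\frac{N_0}{n},\frac d{\log4d}\Big\}.
\]
\item[(b)] For every $n,D\ge1$ and every estimator whose entries are polynomials of degree at most $D$ in the data,
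\[
\sup_{\Sigma\in\cG}\E\|\widehat\Sigma-\Sigma\|_\F^2\ge c\min\Big\{\frac{md}{nD^{3/2}},\frac d{\log4d}\Big\}.
\]
\item[(c)] Let $m\ge1$, $\lambda^2\ge Cm$ and $n\ge C(d+m^4\lambda^4)$. Suppose that an estimator satisfies $\|\widehat\Sigma-\Sigma\|_\F^2\le cm\lambda^2/n$ with probability at least $0.99$ for every $\Sigma\in\cG$. Then one call to it, with polynomial additional work, solves tensor PCA at level $\lambda$ with total error probability at most $1/10$.
\end{enumerate}
\end{theorem}

Part (a) matches the first term of \eqref{eq:upper}. Parts (b) and (c) match the second term, including its dependence on the ranks, up to factors $D^{3/2}$ and $d^\gamma$. Part (b) is unconditional but concerns a restricted class of estimators, in the spirit of \cite{SW}. Part (c) concerns all efficient estimators but yields hardness only under the conjecture. In the same senses, the thresholds $\tau_i$ cannot be lowered by a polynomial factor, since that would improve \eqref{eq:upper}.

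\appendix

\section{Additional notation and basic tools}\label{app:tools}

In Appendices \ref{app:tools}--\ref{app:plain} we rescale so that $\|\Sigma\|=1$. Thus $\kappa=\omega/\sqrt n$.

View a random matrix $Z$ as an element of $F_1\otimes F_2$. We say that $Z$ has \emph{type $(a,b)$} if there is a positive semidefinite operator $\cC$ on $F_1\otimes F_2$ with
\[
\|\cC\|\le1,\qquad\|\Tr_{F_1}\cC\|\le a,\qquad\|\Tr_{F_2}\cC\|\le b,\qquad\Tr\cC\le ab,
\]
such that $\log\E e^{\langle Z,M\rangle}\le\omega^2\langle M,\cC M\rangle$ whenever the right-hand side is at most $1$. A \emph{noise of type $(a,b)$ and size $n'$} is an average of $n'$ independent copies of such a matrix.

\begin{lemma}\label{lem:type}
(i) If $Z$ has type $(a,b)$ and $\Lambda$ is a fixed matrix with $\|\Lambda\|\le1$, then $\Lambda Z$ has type $(\min\{a,\|\Lambda\|_\F^2\},b)$. The analogous statement holds for right multiplication.

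(ii) Let $\mathcal Z=\cR(XX^\top-\Sigma)$, and let $P,Q$ be fixed projectors of rank at most $\mu$. Then $\ttm_1(\mathcal Z)$, $\ttm_3(\mathcal Z\times_1P)$ and $\ttm_1(\mathcal Z\times_3Q)$ have types $(\ttr_1^2,\ttr_2^2\ttr_3^2)$, $(\ttr_3^2,\mu\ttr_2^2)$ and $(\ttr_1^2,\mu\ttr_2^2)$, respectively.
\end{lemma}

\begin{proof}
(i) Take $\cC'=(\Lambda\otimes I)\cC(\Lambda^\top\otimes I)$. Its partial trace over the second factor is $\Lambda(\Tr_{F_2}\cC)\Lambda^\top$, which has norm at most $b$ and trace at most $b\min\{a,\|\Lambda\|_\F^2\}$. The quadratic form of its other partial trace at a unit vector $y$ is $\Tr(\Lambda\cC_y\Lambda^\top)$, where $\cC_y=(I\otimes y^\top)\cC(I\otimes y)$. This is at most $\min\{a,\|\Lambda\|_\F^2\}$, because $\|\cC_y\|\le1$ and $\Tr\cC_y\le a$.

(ii) By Assumption~\ref{as}, we may take for $\cC$ the map $M\mapsto\Sigma M\Sigma$, transported by $\cR$. Its partial trace over the modes in $\mathcal I$ is $\Tr_{\mathcal I}\Sigma\otimes\Tr_{\mathcal I}\Sigma$. By \eqref{eq:partial}, this has norm at most $\prod_{i\in\mathcal I}\ttr_i^2$, which proves the first claim. For the second, take $\cC'=P\cC P$, with $P$ acting on mode 1. Then $\|\Tr_3\cC'\|\le\ttr_3^2$,
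\[
\Tr_{1,2}\cC'=\Tr_1\big(P(\Tr_2\cC)P\big)\preceq\mu\ttr_2^2I,\qquad\Tr\cC'=\Tr(P\Tr_{2,3}\cC)\le\mu\ttr_2^2\ttr_3^2.
\]
The third claim is symmetric.
\end{proof}

We use Lata{\l}a's theorem \cite[Theorem 1]{Lat} in order three. If $\mathcal A$ is a third-order tensor, $g,g',g''$ are independent standard Gaussian vectors and $u\ge2$, then
\begin{equation}\label{eq:latala}
\|\langle\mathcal A,g\otimes g'\otimes g''\rangle\|_{L^u}\le C\Big(u^{1/2}\|\mathcal A\|_\F+u\max_i\|\ttm_i(\mathcal A)\|+u^{3/2}\sup_{|x|=|y|=|z|=1}\langle\mathcal A,x\otimes y\otimes z\rangle\Big).
\end{equation}
Put $[M]_u^2=\|M\|_\F^2+u\|M\|^2$. The next lemma needs no relation between the size of the noise and its type. Its proof linearizes a norm by a Gaussian vector, a device also used in \cite{PNS}.

\begin{lemma}\label{lem:conc}
Let $E$ be a noise of type $(a,b)$ and size $n'$, let $u\ge2$, and put $\nu^2=\omega^2(1+u/n')/n'$. For fixed matrices $M$ and $R$, each of the following holds with probability at least $1-2e^{-u}$:
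\begin{align}
|\langle E,M\rangle|&\le C\nu\sqrt u\,\|M\|_\F,\label{eq:scalar}\\
\|E\|_\F^2&\le C\nu^2(ab+u),\label{eq:frob}\\
[E]_u^2&\le C\nu^2(a+u)(b+u),\label{eq:op}\\
[ER]_u^2&\le C\nu^2(a+u)[R]_u^2.\label{eq:prod}
\end{align}
\end{lemma}

\begin{proof}
By Markov's inequality, it suffices to bound $L^u$ norms. The Chernoff bound gives
\[
\Pr\Big(|\langle E,M\rangle|>2\omega\|\cC^{1/2}M\|_\F\big(\sqrt{x/n'}+x/n'\big)\Big)\le2e^{-x}\qquad(x>0).
\]
Integrating, we get $\|\langle E,M\rangle\|_{L^u}\le C\nu\sqrt u\,\|\cC^{1/2}M\|_\F$, which proves \eqref{eq:scalar}.

The $L^u$ norm of a standard normal variable is of order $\sqrt u$. Let $G$ be an independent standard Gaussian matrix. By Fubini's theorem and Gaussian concentration,
\[
\big\|\,\|E\|_\F\big\|_{L^u}\le Cu^{-1/2}\|\langle E,G\rangle\|_{L^u}\le C\nu\big\|\,\|\cC^{1/2}G\|_\F\big\|_{L^u}\le C\nu(\sqrt{ab}+\sqrt u).
\]
This proves \eqref{eq:frob}.

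Next, for every fixed $M$, conditioning on the components of $g,g'$ along its top singular vectors gives $\|g^\top Mg'\|_{L^u}\ge cu\|M\|$. Hence
\[
u\big\|\,\|E\|\,\big\|_{L^u}\le C\|g^\top Eg'\|_{L^u}\le C\nu\sqrt u\,\big\|\,\|\cC^{1/2}(g\otimes g')\|_\F\big\|_{L^u}\le C\nu\big\|\langle\cC^{1/2}(g\otimes g'),g''\rangle\big\|_{L^u}.
\]
The tensor of the last trilinear form has squared Frobenius norm $\Tr\cC\le ab$. Its three unfoldings have squared norms $\|\Tr_{F_2}\cC\|\le b$, $\|\Tr_{F_1}\cC\|\le a$ and $\|\cC\|\le1$. The supremum in \eqref{eq:latala} is at most $1$. So the right-hand side is at most $C\nu\sqrt{u(a+u)(b+u)}$. Together with \eqref{eq:frob}, this proves \eqref{eq:op}.

Finally, \eqref{eq:prod} is \eqref{eq:op} applied to $ER/\|R\|$, which has type $(a,\|R\|_\F^2/\|R\|^2)$.
\end{proof}

We also record the properties of a schedule with $f\ge m\ge1$. With $\gamma_s=2^{1-(3/2)^s/3}$,
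\begin{equation}\label{eq:sched}
\rho_{s-1}\le\frac{\rho_{s-1}^2}{\rho_s}=\rho\gamma_s,\qquad\sum_{s\ge1}16^s\sqrt{\gamma_s}\le C,\qquad m_s\ge m,\qquad\sum_{s\le T}m_s^{-1/2}\le Cm^{-1/2}.
\end{equation}
The last bound holds because $\rho_s\le\rho_{s-1}/\sqrt2$, and $\rho_s\ge f$ for $1\le s<T$. Moreover, $m_s\le2\rho_s$ for $s<T$, and $T\le C+C\log\log(\rho+3)$.

\section{Proof sketch for Theorem~\ref{th:main}}

With few observations, the operator norm of the noise is hard to control, but its Frobenius norm is not. A $\varrho\times\varrho$ noise matrix has squared Frobenius norm of order $\kappa^2\varrho^2$. Its $m$th squared singular value is therefore at most of order $\kappa^2\varrho^2/m$, and keeping $m$ singular directions loses at most this much per signal direction. After the truncation, fresh data have a smaller noise matrix. By \eqref{eq:sched}, the losses decay doubly exponentially, which outweighs the geometric decay of the block sizes.

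The next two propositions make this precise. In both, $A$ is a fixed matrix within Frobenius distance $\beta$ of a matrix of rank at most $k$. The inputs are $Y_s=A+E_s$ and $Y_s'=A+E_s'$, with independent noises of type $(a,b)$ and size $n_s$. We assume that $k\ge1$, $m\ge8k$, $2\le t\le n$ and $T\le L$.

\begin{proposition}\label{pr:gram}
Suppose that $\|A\|_\F^2\le\sqrt{ab}$, $\rho\in[a+t,2(a+t)]$ and $f\in[m+t,2(m+t)]$. Put $\tau^2=\kappa^2(\sqrt{(a+t)b}+t)$. With probability at least $1-Ce^{-t}$, the output $P$ of the Gram sieve satisfies, simultaneously for all $M$ with $\|M\|\le1$,
\[
\|P^\perp AM\|_\F^2\le C\big(\tau^2+\kappa^2a+\beta^2/m\big)\|M\|_\F^2+C\kappa^2(am+t).
\]
\end{proposition}

\begin{proposition}\label{pr:plain}
Suppose that $\rho\in[8w,16w]$, where $w=a+b+t/k$, and $f\in[m+t/k,2(m+t/k)]$. With probability at least $1-Ce^{-t}$, the output $P$ of the plain sieve satisfies
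\[
\|P^\perp A\|_\F\le\big(1+C\sqrt{k/m}\big)\beta+C\kappa\sqrt{k(a+b)+t}.
\]
\end{proposition}

The Gram sieve captures, up to a small angle, the mode-1 directions whose singular values are well above $\tau$. Such a rough subspace suffices to reduce the problem to two matrix problems, and the plain sieve solves these at the parametric rate.

\section{Proof of Theorem~\ref{th:main}}

By symmetry, it suffices to prove the bound with $\mathfrak h_1$. Let $\eta=c\eps$ with $c$ small, and let $C_\eta$ denote constants depending only on $\eta$. Put $t=\ell+C_0$, with $C_0\ge1$ large enough that the failure probabilities below, of total size $Ce^{-t}$, sum to at most $\delta$. The sample size condition gives $t\le n$. Write $v=\kappa\sqrt{N+t}$, $\cT=\cR(\Sigma)$ and $A=\ttm_1(\cT)$.

\paragraph{Step 1. The comparison tensor and the parameters.}
Let $\tau$ be as in Proposition~\ref{pr:gram} with $a=\ttr_1^2$ and $b=\ttr_2^2\ttr_3^2$, so that $\tau\le C\tau_1$. Let $A_0$ be obtained from $\cR_1(S)$ by deleting the singular values that are at most $\tau/\eta$. This amounts to a projection in mode 1, so the corresponding tensor still has TT-ranks at most $(J,K)$. Put $\Delta=A-A_0$. Then
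\[
\beta:=\|\Delta\|_\F\le\|\Sigma-S\|_\F+\mathfrak h_1.
\]
Let $\Pi$ be the projector onto the row space of $A_0$.

Let $\mu_1,\mu_2,\mu_3$ be the least powers of two that are at least $8J/\eta^2$, $8K/\eta^2$ and $8(\mu_1+J)/\eta^2$, respectively. We apply Proposition~\ref{pr:gram} to the first sieve and Proposition~\ref{pr:plain} to the other two, conditionally on the earlier sieves, with
\[
(a,b,k,m)=(\ttr_1^2,\ttr_2^2\ttr_3^2,J,\mu_1),\qquad(\ttr_3^2,\mu_1\ttr_2^2,K,\mu_2),\qquad(\ttr_1^2,\mu_2\ttr_2^2,\mu_1+J,\mu_3).
\]
Lemma~\ref{lem:type} justifies these types, and $\|A\|_\F^2\le\Tr\Sigma\le\ttr_1\ttr_2\ttr_3$. In each case, choose $\rho$ and $f$ to be powers of two in the prescribed intervals. If $\rho<1$, replacing it by $1$ leaves the procedure unchanged, since $T=1$ either way.

As $JK\le N^{3/2}$, all nine parameters are at most $H=C_\eta(N+\ell)^{3/2}$. Since $N\le3d^4$, the sample size condition ensures that $H\le(dn)^6$ and that the schedules have at most $L$ rounds. Let $\cT^\circ$ be the resulting candidate and $P,Q,P'$ its projectors. Write $\bar Q=I\otimes Q$, so that $\ttm_1(\cT\times_3Q)=A\bar Q$.

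\paragraph{Step 2. The first two sieves.}
Apply Proposition~\ref{pr:gram} with $M=\Pi\bar Q^\perp$. We have $\|M\|_\F^2\le J$. Since the nonzero singular values of $A_0$ exceed $\tau/\eta$, we also have $\tau\|M\|_\F\le\eta\|A_0\bar Q^\perp\|_\F$. Therefore
\begin{equation}\label{eq:s1}
\|P^\perp A\Pi\bar Q^\perp\|_\F\le C\eta\big(\|A_0\bar Q^\perp\|_\F+\beta\big)+C_\eta v.
\end{equation}
The matrix $\ttm_3(\cT\times_1P)$ is within distance $\|P\Delta\|_\F$ of a matrix of rank at most $K$. Proposition~\ref{pr:plain} gives
\begin{equation}\label{eq:s2}
\|PA\bar Q^\perp\|_\F\le(1+C\eta)\|P\Delta\|_\F+C_\eta v.
\end{equation}
Put $B=(PA+P^\perp A\Pi)\bar Q$. Then $\rank B\le\mu_1+J$ and $B\bar Q=B$. Since $A\Pi^\perp=\Delta\Pi^\perp$,
\[
A-B=PA\bar Q^\perp+P^\perp\Delta\Pi^\perp+P^\perp A\Pi\bar Q^\perp.
\]
The first two terms are orthogonal, so by \eqref{eq:s2} their sum has norm at most $(1+C\eta)\beta+C_\eta v$. For the third term, use \eqref{eq:s1} and
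\[
\|A_0\bar Q^\perp\|_\F=\|(A_0-B)\bar Q^\perp\|_\F\le\beta+\|A-B\|_\F.
\]
For small $\eta$, the resulting multiple of $\|A-B\|_\F$ can be moved to the left, and we obtain
\begin{equation}\label{eq:AB}
\|A-B\|_\F\le(1+C\eta)\beta+C_\eta v.
\end{equation}

\paragraph{Step 3. The third sieve and the projection.}
Proposition~\ref{pr:plain}, applied to $A\bar Q$, gives
\[
\|P'^\perp A\bar Q\|_\F\le(1+C\eta)\|A\bar Q-B\|_\F+C_\eta v.
\]
By orthogonality,
\[
\|A-P'A\bar Q\|_\F^2=\|A\bar Q^\perp\|_\F^2+\|P'^\perp A\bar Q\|_\F^2,\qquad\|A-B\|_\F^2=\|A\bar Q^\perp\|_\F^2+\|A\bar Q-B\|_\F^2.
\]
Hence $\|A-P'A\bar Q\|_\F\le(1+C\eta)\|A-B\|_\F+C_\eta v$. Conditionally on the projectors, $\ttm_1(\cT^\circ)-P'A\bar Q$ is a noise of type $(\mu_3,\mu_2\ttr_2^2)$ and size $n_1$. By \eqref{eq:frob} with $u=t$, its Frobenius norm is at most $C_\eta v$. Combining this with \eqref{eq:AB}, we get
\begin{equation}\label{eq:cand}
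\|\cT^\circ-\cT\|_\F\le(1+C\eta)\beta+C_\eta v.
\end{equation}

\paragraph{Step 4. Selection.}
The set $\mathfrak S_g=\mathfrak C_g\cup\{\widehat\cT_{g+1}\}$ is independent of $\cY_{6,g}$ and has at most $2(2^g\ell+1)^9+1$ elements. Apply \eqref{eq:scalar} with $u=C(t+g)$ to all differences of its elements. Here $\nu^2\le Cg4^g\kappa^2$. With probability at least $1-Ce^{-t}$, for all $g$ and all $\cX,\cX'\in\mathfrak S_g$,
\[
\langle\cY_{6,g}-\cT,\cX-\cX'\rangle\le\xi_g\|\cX-\cX'\|_\F,\qquad\xi_g=C4^g\kappa\sqrt t.
\]
By the choice of $\widehat\cT_g$, for every $\cX\in\mathfrak S_g$,
\[
\|\widehat\cT_g-\cT\|_\F^2-\|\cX-\cT\|_\F^2\le2\langle\cY_{6,g}-\cT,\widehat\cT_g-\cX\rangle\le2\xi_g\big(\|\widehat\cT_g-\cT\|_\F+\|\cX-\cT\|_\F\big).
\]
Thus $\|\widehat\cT_g-\cT\|_\F\le\|\cX-\cT\|_\F+2\xi_g$.

Let $g^*$ be the least $g\ge1$ with $2^g\ell\ge\log_2H$. The sample size condition gives $g^*\le L$, and $\cT^\circ\in\mathfrak C_{g^*}$. Iterating from $g^*$ down to $1$ yields
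\[
\|\widehat\cT_1-\cT\|_\F\le\|\cT^\circ-\cT\|_\F+C4^{g^*}\kappa\sqrt t.
\]
Since $2^{g^*}\le2+2\ell^{-1}\log_2H$, the last term is at most $C\kappa(\sqrt t+\log^2H)\le C_\eta v$. Together with \eqref{eq:cand}, this proves the theorem.\qed

\section{Proof of Proposition~\ref{pr:gram}}

Fix a round $s\le T$ and condition on the previous rounds. Write $\varrho=\rho_{s-1}$, and note that $\varrho\ge t$. In Steps 1--3, we write $A,E,E'$ for $P_{s-1}A$, $P_{s-1}E_s$, $P_{s-1}E_s'$. This $A$ still satisfies the hypotheses. By Lemma~\ref{lem:type}, the noises have type $(a_s,b)$ with $a_s\le\min\{a,2\varrho\}$. Put $G=(A+E)(A+E')^\top$, so that $P_s=\Top_{m_s}(G)$. The range of $P_s$ lies in that of $P_{s-1}$.

\paragraph{Step 1. A deterministic inequality.}
Define
\[
\theta^2=2^{-s}\tau^2+\beta^2/m_s,\qquad\Gamma=(AA^\top+\theta^2I)^{1/2},\qquad W=A^\top\Gamma^{-1},\qquad\Omega=W^\top W=I-\theta^2\Gamma^{-2}.
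\]
Then $W$ and $\Omega$ are contractions, $A^\top=W\Gamma$, $A^\top\Omega=W\Omega\Gamma$, and $AA^\top\Omega\succeq\Gamma^2-2\theta^2I$. Let $x$ be a unit vector in the range of $P_{s-1}-P_s$, and put $z=\Gamma x$. Expanding $G$ gives
\[
x^\top G\Omega x=x^\top AA^\top\Omega x+x^\top EW\Omega z+z^\top W^\top E'^\top\Omega x+x^\top EE'^\top\Omega x.
\]
The left-hand side is at most $\sigma_{m_s+1}(G)$. The first term on the right is at least $|z|^2-2\theta^2$. The two middle terms together are at most $|z|^2/2+|W^\top E^\top x|^2+|W^\top E'^\top\Omega x|^2$ in absolute value. Since $|A^\top x|\le|z|$, we obtain
\begin{equation}\label{eq:det}
|A^\top x|^2\le4\theta^2+2\sigma_{m_s+1}(G)+2\|E(\Omega E')^\top\|+x^\top\Xi x,
\end{equation}
where $\Xi=2EWW^\top E^\top+2\Omega E'WW^\top E'^\top\Omega$.

\paragraph{Step 2. The moment order.}
Let $j=\|W\|_\F^2=\sum_i\sigma_i^2(A)/(\sigma_i^2(A)+\theta^2)$. Then $\|\Omega\|_\F^2\le j$, and
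\[
j\le k+\beta^2/\theta^2\le2m_s,\qquad j\le\|A\|_\F^2/\theta^2\le2^s\sqrt{ab}/\tau^2\le2^{s+2}n.
\]
The second bound uses $\omega\ge1/2$. It says that only $O(2^sn)$ directions can lie above the threshold, and this is why no sample size condition arises. We apply Lemma~\ref{lem:conc} with
\[
u=t+s+\min\{a_s,j\}.
\]
We have $u\le Cs\varrho$ and $u\le C2^sn$, so $\nu^2\le C8^s\kappa^2$. All bounds in the next step hold together with probability at least $1-Ce^{-t-s}$.

\paragraph{Step 3. The terms of \eqref{eq:det}.}
The noise $\Omega E'$ has type $(\min\{a_s,j\},b)$, and $\min\{a_s,j\}\le u$. Apply \eqref{eq:prod} conditionally on $E'$, and then \eqref{eq:op}. This gives $u\|E(\Omega E')^\top\|^2\le C\nu^4(a_s+u)\,u\,(b+u)$, so
\[
\|E(\Omega E')^\top\|\le C\nu^2s\sqrt{\varrho(b+\varrho)}.
\]

Next, let $h=\lfloor m_s/4\rfloor$, and let $R$ be the residual of the best rank-$h$ approximation of $A$. Then $\|R\|_\F\le\beta$ and $\|R\|^2\le\beta^2/(h+1-k)\le8\beta^2/m_s$. Hence $[R]_u^2\le8(m_s+u)\beta^2/m_s$. The matrix $G$ differs from $(R+E)(R+E')^\top$ by a matrix of rank at most $2h\le m_s/2$. Also, $(i+u)\sigma_i^2(M)\le[M]_u^2$ for every $M$ and $i$. Therefore
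\[
\sigma_{m_s+1}(G)\le\|R\|^2+C\,\frac{[ER^\top]_u+[E'R^\top]_u+[EE'^\top]_u}{\sqrt{m_s+u}}.
\]
By \eqref{eq:prod} and \eqref{eq:op}, the squares of the first two brackets are at most $C\nu^2s\varrho\,[R]_u^2$, and
\[
[EE'^\top]_u^2\le C\nu^4(a_s+u)^2(b+u)\le C\nu^4s^3\varrho^2(b+\varrho).
\]
Moreover $m_s+u\ge\rho_s/2$; for $s=T$ this follows from $\rho_T<f\le2(m+t)$. Thus
\[
\sigma_{m_s+1}(G)\le C\beta^2/m_s+C\nu^2s\varrho+C\nu^2s^{3/2}\sqrt{\varrho^2(b+\varrho)/\rho_s}.
\]

Finally, $EW$ and $E'W$ have type $(a_s,j)$. If $T\ge2$, then $m_s\le2\varrho$ in every round, so $j\le4\varrho$. In this case \eqref{eq:op} gives
\[
\|\Xi\|\le C\nu^2(a_s+u)(j+u)/u\le C\nu^2(\max\{a_s,j\}+u)\le C\nu^2s\varrho.
\]
If $T=1$, then \eqref{eq:frob} gives $\Tr\Xi\le C\nu^2(aj+u)\le C\kappa^2(am+t)$.

\paragraph{Step 4. Summation.}
We return to the original $A$. Put $D_s=(P_{s-1}-P_s)A$ and
\[
\lambda_s=C\Big(2^{-s}\tau^2+\beta^2/m_s+16^s\kappa^2\sqrt{\gamma_s\,\rho(b+\rho)}\Big).
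\]
By \eqref{eq:det}, Step 3 and \eqref{eq:sched}, we have $D_sD_s^\top\preceq\lambda_sI+\Xi_s$. Here $\Xi_s=0$ if $T\ge2$. If $T=1$, then $\Xi_1=P_1^\perp\Xi P_1^\perp$ has trace at most $C\kappa^2(am+t)$. It follows that $\sigma_i^2(D_s)\le\lambda_s+\sigma_i(\Xi_s)$. For $\|M\|\le1$, von Neumann's trace inequality gives
\[
\|D_sM\|_\F^2\le\sum_i\sigma_i^2(D_s)\sigma_i^2(M)\le\lambda_s\|M\|_\F^2+\Tr\Xi_s.
\]
The projectors $P_{s-1}-P_s$ are mutually orthogonal and sum to $P_T^\perp$. It remains to sum over $s$, using \eqref{eq:sched} and $\kappa^2\sqrt{\rho(b+\rho)}\le C(\tau^2+\kappa^2a)$.\qed

\section{Proof of Proposition~\ref{pr:plain}}\label{app:plain}

Let $A_s=P_sAQ_s$, and let $B_s$ be a best approximation of $A_s$ of rank at most $k$. By orthogonality, $B_s$ minimizes $\|A-B\|_\F$ among matrices $B=P_sBQ_s$ of rank at most $k$. In particular, $\|A-B_0\|_\F\le\beta$ and $\|P_T^\perp A\|_\F\le\|A-B_T\|_\F$.

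\paragraph{Step 1. The loss in one round.}
Condition on the rounds before $s$. Write $\varrho=\rho_{s-1}$ and $E=P_{s-1}E_sQ_{s-1}$, so that $M_s=A_{s-1}+E$. The noise $E$ has type $(2\varrho,2\varrho)$, and $t\le k\varrho$.

Write $B_{s-1}=A_{s-1}VV^\top=UU^\top A_{s-1}$, where $U$ and $V$ have at most $k$ orthonormal columns. Then
\[
\|P_s^\perp B_{s-1}\|_\F=\|P_s^\perp(M_s-E)V\|_\F\le\sqrt k\,\sigma_{m_s+1}(M_s)+\|EV\|_\F,
\]
and similarly for $B_{s-1}Q_s^\perp$. With $h=\lfloor m_s/2\rfloor$, Weyl's inequality gives
\[
\sigma_{m_s+1}(M_s)\le\sigma_{h+1}(A)+\sigma_{h+1}(E)\le2\beta/\sqrt{m_s}+\sigma_{h+1}(E).
\]
Comparing $B_s$ with $P_sB_{s-1}Q_s$, we obtain
\begin{equation}\label{eq:round}
\|A-B_s\|_\F\le\|A-B_{s-1}\|_\F+4\beta\sqrt{k/m_s}+2\sqrt k\,\sigma_{h+1}(E)+\|EV\|_\F+\|U^\top E\|_\F.
\end{equation}

\paragraph{Step 2. The noise terms.}
We show that, with probability at least $1-Ce^{-t-s}$, the square of each of the last three terms in \eqref{eq:round} is at most
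\begin{equation}\label{eq:target}
Cs8^s\kappa^2k\varrho^2/\rho_s=Cs8^s\kappa^2k\rho\gamma_s.
\end{equation}
Take $u=t+s$. Then $u\le2sk\varrho$ and $\nu^2\le C8^s\kappa^2$. By \eqref{eq:frob}, both $\|EV\|_\F^2$ and $\|U^\top E\|_\F^2$ are at most $C\nu^2(k\varrho+u)$, which is bounded by \eqref{eq:target}. If $m_s\ge\rho_s/4$, the same holds for
\[
k\sigma_{h+1}^2(E)\le2k\|E\|_\F^2/m_s\le C\nu^2(k\varrho^2/m_s+u).
\]

Suppose now that $m_s<\rho_s/4$. Then $s=T$ and $4m<\rho_s<2m+2t/k$, so $\rho_s<4t/k$. Since $\rho_1=\rho/\sqrt2>4t/k$, we have $s\ge2$. The rows of $E$ therefore lie in the range of $Q_{s-1}$, which has dimension at most $2\varrho$. Consider the contractions with $k$ columns, all in this range. They have a $1/2$-net $\mathcal N$ in the operator norm of size at most $5^{2k\varrho}$. As $h\ge k$,
\[
k\sigma_{h+1}^2(E)\le\sum_{i\le k}\sigma_i^2(E)\le4\max_{V'\in\mathcal N}\|EV'\|_\F^2.
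\]
Apply \eqref{eq:frob} to each $EV'$ with $u'=u+4k\varrho$, and take a union bound. Since $k\varrho\le4t\varrho/\rho_s\le4n\varrho/\rho_s$, the corresponding value of $\nu^2$ is at most $C8^s\kappa^2\varrho/\rho_s$. Also $k\varrho+u'\le Csk\varrho$. This gives \eqref{eq:target} again.

\paragraph{Step 3. Summation.}
Summing \eqref{eq:round} and using \eqref{eq:sched}, we get
\[
\|A-B_T\|_\F\le\beta+C\beta\sqrt{k/m}+C\kappa\sqrt{k\rho}.
\]
Since $k\rho\le16(k(a+b)+t)$, the proposition follows.\qed

\section{Proof of Theorem~\ref{th:lower}}

We use two standard facts. First, let $F_1,\dots,F_k$ be symmetric orthogonal $d\times d$ matrices, and let $\theta_i$ be independent random signs. By \cite[Theorem 4.1.1]{Tropp},
\begin{equation}\label{eq:tropp}
\Pr\Big(\Big\|\sum_i\theta_iF_i\Big\|\ge x\Big)\le2d\,e^{-x^2/(2k)}.
\end{equation}
Second, if $\Delta$ is symmetric and $\|\Delta\|\le1/2$, the Kullback--Leibler divergence of $\mathcal N(0,I+\Delta)$ from $\mathcal N(0,I)$ is at most $\|\Delta\|_\F^2/2$.

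For a square matrix $M$, put $\dil M=\left(\begin{smallmatrix}0&M^\top\\M&0\end{smallmatrix}\right)$. Note that $m\le\min\{p^2,r^2\}\le d$.

\subsection{Proof of part (a)}

The four matrices $I$, $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, $\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$, $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ generate, by Kronecker products, an orthogonal basis of $\R^{p\times p}$. Each element is an orthogonal matrix and is symmetric or antisymmetric. The symmetric ones form a set $\mathcal B_p$ of size $\bar p$ containing $I$.

Choose $\mathcal U\subseteq\mathcal B_p$ of size $J$, $\mathcal V\subseteq\mathcal B_r$ of size $K$, and $\mathcal H\subseteq\mathcal B_q\otimes\mathcal V$ of size $J$, each containing $I$. Consider the families of products $\mathcal U\otimes\mathcal B_q\otimes\mathcal V$ and $\mathcal B_p\otimes\mathcal H$, and the mirror image of the latter. Their sizes are $JK\bar q$, $J\bar p$ and $K\bar r$. The span of each contains $I$ and lies in $\TT(J,K)$. Let $F_1,\dots,F_k$ be the largest family, so that $k\ge N_0/6$. Put
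\[
\alpha^2=\frac18\min\Big\{\frac1{nd},\frac1{k\log4d}\Big\},\qquad\Sigma_\theta=I+\alpha\sum_i\theta_iF_i\quad(\theta\in\{\pm1\}^k).
\]
It suffices to show that the squared error is at least $\alpha^2dk/64$ with probability at least $1/4$.

If $k<16$, this follows from Le Cam's two-point bound for $I$ and $(1+\alpha)I$, whose $n$-sample divergence is at most $1/16$.

Let $k\ge16$. By \eqref{eq:tropp}, at least half of the sign vectors satisfy $\|\Sigma_\theta-I\|\le1/2$. Draw $\theta$ uniformly among them. The mutual information between $\theta$ and the sample is at most $n\alpha^2dk/2\le k/16$. If the squared error is below $\alpha^2dk/8$, then the signs of $\langle\widehat\Sigma-I,F_i\rangle$ recover $\theta$ with fewer than $k/8$ mistakes. By Hoeffding's inequality, a Hamming ball of that radius has prior mass at most $2e^{-9k/32}$. Fano's inequality bounds the probability of such recovery by
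\[
\frac{k/16+\log2}{9k/32-\log2}\le\frac12.
\]
This proves (a).\qed

\subsection{Proof of part (b)}

We may assume that $m\ge1$. Put $\alpha^2=\min\{(36nD^{3/2})^{-1},(8m\log4d)^{-1}\}$ and
\[
\Delta=\alpha\dil O_1\otimes\dil O_2\otimes\dil O_3,
\]
where $O_1,O_2,O_3$ are independent Haar orthogonal matrices of sizes $p/2,q/2,r/2$. The matrix $\Delta/\alpha$ is symmetric and orthogonal, and its law is invariant under a change of sign. For an independent copy $\Delta'$,
\begin{equation}\label{eq:traces}
\Tr\big((\Delta\Delta')^k\big)=8\alpha^{2k}\prod_{i=1}^3\Tr(H_i^k),
\end{equation}
where the matrices $H_i=O_i^\top O_i'$ are independent and Haar distributed.

\paragraph{Step 1. One hidden component.}
Let $\E_\Delta$ denote expectation over $n$ observations from $\mathcal N(0,I+\Delta)$. We claim that every matrix-valued polynomial $\Phi$ of degree at most $D$ in the data satisfies
\begin{equation}\label{eq:ld}
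\E\,\E_\Delta\langle\Phi,\Delta\rangle\le\alpha\,(\E_0\|\Phi\|_\F^2)^{1/2}.
\end{equation}
We use the Hermite expansion of the likelihood ratio $\mathcal L_\Delta$, as in the low-degree method \cite{KWB}. For one observation, $\E_\Delta e^{\langle y,X\rangle-|y|^2/2}=e^{y^\top\Delta y/2}$. Hence the Hermite components of $\mathcal L_\Delta$ of odd degree vanish, and the component $\mathcal L_\Delta^{(j)}$ of degree $2j$ is homogeneous of degree $j$ in $\Delta$. A Gaussian integral gives $\E_0\mathcal L_\Delta\mathcal L_{\Delta'}=\det(I-\Delta\Delta')^{-n/2}$. Comparing homogeneous parts by the cycle index formula,
\[
\E_0\mathcal L_\Delta^{(j)}\mathcal L_{\Delta'}^{(j)}=\frac1{j!}\sum_{\pi\in S_j}\ \prod_{\text{cycles }\zeta\text{ of }\pi}\frac n2\Tr\big((\Delta\Delta')^{|\zeta|}\big).
\]
For a Haar orthogonal $H$, the quantity $\E[\Tr H\prod_\zeta\Tr H^{|\zeta|}]$ is the trace of a permutation operator times $\E H^{\otimes(j+1)}$. The latter is the projector onto the invariant tensors. By the first fundamental theorem for the orthogonal group, these are spanned by the pairings of $j+1$ indices. So the quantity vanishes for even $j$, and for odd $j$ it is at most $j!!\le j^{j/2}$ in absolute value. Using \eqref{eq:traces}, we get
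\[
\sum_{j\le D/2}\E\big[\langle\Delta,\Delta'\rangle\,\E_0\mathcal L_\Delta^{(j)}\mathcal L_{\Delta'}^{(j)}\big]\le8\alpha^2\sum_{j\ge1}(4n\alpha^2D^{3/2})^j\le\alpha^2.
\]
The left-hand side is $\E_0\|\Psi\|_\F^2$, where $\Psi$ is the average of $\Delta\sum_{j\le D/2}\mathcal L_\Delta^{(j)}$ over $\Delta$. The left-hand side of \eqref{eq:ld} equals $\E_0\langle\Phi,\Psi\rangle$, so \eqref{eq:ld} follows from the Cauchy--Schwarz inequality.

\paragraph{Step 2. Many components.}
Let $\mathfrak R$ be the worst-case risk of $\widehat\Sigma$ on $\cG$. Take independent copies $\Delta_1,\dots,\Delta_m$ of $\Delta$, and put
\[
\Sigma=2I+\sum_l\Delta_l,\qquad\Sigma_l=\Sigma-\Delta_l,\qquad\chi_l=\mathbf 1\{\|\Sigma_l-2I\|\le1/2\}.
\]
By \eqref{eq:tropp}, $\E\chi_l\ge1/2$. If $\chi_l=1$, both $\Sigma$ and $\Sigma_l$ belong to $\cG$. In that case, a sample from $\mathcal N(0,\Sigma)$ is the sum of independent samples from $\mathcal N(0,I+\Delta_l)$ and $\mathcal N(0,\Sigma_l-I)$.

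Condition on $\Sigma_l$ and on the second sample, and apply \eqref{eq:ld} to $\Phi=\widehat\Sigma-\Sigma_l$. If $\Delta_l$ is replaced by zero, the summed sample has covariance $\Sigma_l\in\cG$. By Jensen's inequality, $\E\chi_l\langle\widehat\Sigma-\Sigma_l,\Delta_l\rangle\le\alpha\sqrt{\mathfrak R}$. Since $\|\Delta_l\|_\F^2=\alpha^2d$, summing over $l$ gives
\[
\frac{m\alpha^2d}2-m\alpha\sqrt{\mathfrak R}\le\E\Big\langle\Sigma-\widehat\Sigma,\sum_l\chi_l\Delta_l\Big\rangle\le\sqrt{\mathfrak R}\,\Big(\E\Big\|\sum_l\chi_l\Delta_l\Big\|_\F^2\Big)^{1/2}.
\]
By \eqref{eq:traces} and $\E(\Tr H_i)^2=1$, we have $\E|\langle\Delta,\Delta'\rangle|\le8\alpha^2$. The last expectation is thus at most $m\alpha^2d+8m^2\alpha^2\le9m\alpha^2d$. Using $m\le d$ again, we obtain $m\alpha^2d/2\le4\alpha\sqrt{md\,\mathfrak R}$, that is, $\mathfrak R\ge m\alpha^2d/64$.\qed

\subsection{Proof of part (c)}

\paragraph{Step 1. Simulating a sample.}
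Given the tensor PCA input $\cY$, draw a standard Gaussian tensor $\mathcal W'$ and form $\cY_\pm=(\cY\pm\mathcal W')/\sqrt2$. These have independent standard Gaussian noise. Under the alternative, both have mean $\lambda\cX_1$, where $\cX_1=x\otimes y\otimes z$. Draw independent copies $\cX_2,\dots,\cX_m$ of the spike from its prior.

View $x,y,z$ as square matrices. The rule $\iota(x\otimes y\otimes z)=\frac12\,x\otimes\dil y\otimes\dil z$ extends to a linear isometry into $\R^{(d/2)\times(d/2)}$. Put $\varsigma=1/(3\sqrt n)$. Apply $\iota$ to $\cY_++\lambda\sum_{l\ge2}\cX_l$, add standard Gaussian noise on the orthogonal complement of the image of $\iota$, and multiply by $\varsigma$. Under the alternative, the result is
\[
Y=M+\varsigma G,\qquad M=\varsigma\lambda\,\iota\Big(\sum_{l=1}^m\cX_l\Big),
\]
with $G$ standard Gaussian. We have $\|M\|_\F\le\varsigma m\lambda\le1/2$. Also, $\dil M$ is a sum of $m$ three-factor Kronecker products. Hence $\Sigma=I+\dil M$ belongs to $\cG$.

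Draw standard Gaussian matrices $Z,Z'\in\R^{(d/2)\times n}$. With probability at least $1-e^{-n/2}$ we have $\varsigma\|Z\|\le1$; otherwise we return an arbitrary answer. Put
\[
Z''=YZ+Z'(I_n-\varsigma^2Z^\top Z)^{1/2}.
\]
Given $M$ and $Z$, the matrix $Z''-MZ$ is standard Gaussian. Stack $Z$ on top of $Z''$, and run the estimator on the $n$ columns.

For a true sample from $\mathcal N(0,\Sigma)$, the lower half would have the same conditional mean and conditional covariance $I-MM^\top$. The divergence between the two $n$-sample laws is at most $n\|M\|_\F^4/2\le m^4\lambda^4/n$. By Pinsker's inequality, for large $C$ our sample is within total variation distance $0.01$ of a true one.

\paragraph{Step 2. The test.}
Let $\widehat\cX$ be $(\varsigma\lambda)^{-1}\iota^*$ applied to the lower left block of $\widehat\Sigma$, and put $\mathcal E=\widehat\cX-\sum_{l=1}^m\cX_l$. Under the alternative, the event $\mathcal A=\{\|\mathcal E\|_\F^2\le9cm\}$ has probability at least $0.98$.

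The input of the estimator depends on the spikes only through their sum. So the law of $(\mathcal E,\cX_l)$ is the same for all $l$. Let $\mathsf G$ be the Gram matrix of the spikes. Since $\E\langle\cX_1,\cX_2\rangle^2=64/d^2$, we have $\E\|\mathsf G\|\le1+8m/d\le9$. Therefore
\[
\E\,\mathbf 1_{\mathcal A}\langle\mathcal E,\cX_1\rangle^2=\frac1m\E\,\mathbf 1_{\mathcal A}\sum_l\langle\mathcal E,\cX_l\rangle^2\le9c\,\E\|\mathsf G\|\le81c.
\]
The tensor $\mathcal D=\widehat\cX-\sum_{l\ge2}\cX_l$ is computable, and it equals $\cX_1+\mathcal E$. For small $c$, with probability at least $0.97$, it satisfies $\langle\mathcal D,\cX_1\rangle\ge1/2$ and $\|\mathcal D\|_\F\le2\sqrt m$.

Reject the null hypothesis if $\langle\cY_-,\mathcal D\rangle>\lambda\|\mathcal D\|_\F/(8\sqrt m)$. Under both hypotheses, the noise in $\cY_-$ is independent of $\mathcal D$. As $\lambda^2\ge Cm$, the error probabilities are at most $0.01$ under the null and $0.04$ under the alternative.\qed

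\end{document}
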